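\documentclass[reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\e}{\epsilon}
\newcommand{\w}{\omega}
\newcommand{\W}{\Omega}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\med}{med}

\title[Trajectories under completely positive entropy]{Stationary coalescing walks on the lattice: the trajectories allowed by completely positive entropy}
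\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chaika and Krishnan showed that if a stationary family of directed coalescing walks on $\Z^d$ has completely positive entropy, then its bi-infinite trajectories have positive entropy. We determine exactly which trajectories occur. An ergodic process is the sequence of steps along the trajectories of such a family if and only if its walk cannot be followed, at a stationary distance, by a walk of zero entropy. This condition is strictly stronger than positive entropy. It is necessary even when the walks are not directed, and it is sufficient in every dimension $d\ge2$ and at every density of trajectories in $(0,1)$. We also show that the environment seen from a directed trajectory has infinite entropy whenever the arrows are ergodic with positive entropy.
\end{abstract}
\maketitle

\tableofcontents

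\section{Introduction}

Fix $d\ge 2$ and a set of \emph{arrows} $\A\subset\{\pm e_1,\dots,\pm e_d\}$. Let $\Prob$ be a probability measure on $\W=\A^{\Z^d}$ that is invariant under the translations $(T^z\w)(y)=\w(y+z)$. Following the arrows from every site produces a stationary family of walks, any two of which agree from their first common site onward. The walks are \emph{directed} if $\A=\{e_1,\dots,e_d\}$. A \emph{bi-infinite trajectory} is a self-avoiding path, indexed by $\Z$, that follows the arrows.

Chaika and Krishnan \cite{CK1} proved that in an ergodic directed system in the plane, either all walks coalesce or bi-infinite trajectories occupy a positive fraction of the lattice. In \cite{CK2} they studied how much randomness the second alternative permits. Their main result \cite[Theorem 2.4]{CK2} is that if a directed system has completely positive entropy, then translation along its trajectories has positive entropy in almost every ergodic component. They also point out that trajectories do occur under this hypothesis, in a discrete-time exclusion process of Yaguchi. This leaves the following problem.
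\begin{quote}
Which stationary sequences of steps can be read along a bi-infinite trajectory when the arrows have completely positive entropy?
\end{quote}

The problem has its origin in first-passage percolation, where stationary families of geodesics behave as coalescing walks \cite{LN,DH}. There, a finite-energy assumption on the weights excludes bi-infinite trajectories from such families. Completely positive entropy was proposed in \cite{CK2} as a substitute that passes to factors. In particular, it holds for all arrow fields that are factors of iid weights.

We solve the problem for directed walks. Positive entropy is not the right condition, because a path can gain entropy from local wiggles while its course stays predictable. The entropy has to move the path by unbounded amounts. We call a process with this property \emph{rough} (Definition~\ref{def:rough}). Theorem~\ref{thm:nec} says that completely positive entropy forces the trajectories to be rough, whether or not they are directed. Theorem~\ref{thm:suff} says that every rough directed process occurs, at any density less than one. The difficulty in the converse is that the paths must be disjoint and must have exactly the given law. That law may have a large zero-entropy factor, and none of it may survive as a factor of the $\Z^d$ system.

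\subsection{Related work}
The plan of turning predictable trajectories into a zero-entropy factor of the arrows comes from \cite{CK2}. We apply it to auxiliary paths that follow the trajectories. That bounded fluctuations produce a deterministic factor is a theme of Aizenman, Goldstein and Lebowitz \cite{AGL}. The passage from non-dispersion of a cocycle to a coboundary, used in Lemma~\ref{lem:shadow}, is classical \cite{Sch,MS}. Proposition~\ref{prop:dich} resembles Roy's dichotomy for Poisson entropy \cite{Roy}, which is relevant to clouds of independent paths that are free to cross.

Reaching completely positive entropy through a sequence of small perturbations is a method of Ornstein and Smorodinsky \cite{OS} and of Fieldsteel and Friedman \cite{FF}, who perturb the time parametrization of orbits. Our perturbations must leave the law of each path unchanged. We detect completely positive entropy by sampling along sparse sets, in the spirit of \cite{RW}. Theorem~\ref{thm:inf} is related to the entropy formulas under orbit change in \cite{RW,DOWZ}. Recent work on the ends and indistinguishability of components of stationary forests includes \cite{BK,GS}. To our knowledge, no condition on the steps stronger than positive entropy, and no converse, was previously known.

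\section{Main results}

We write $H$ for Shannon entropy, $h$ for the entropy of a $\Z$ or $\Z^d$ system or factor, and $|z|$ for the $\ell^\infty$ norm. A system has \emph{completely positive entropy} if each of its non-trivial factors has positive entropy. The arrows are \emph{non-trivial} if $\w(0)$ is not almost surely constant.

\begin{defin}[Bi-infinite points]
A point $z$ is bi-infinite in $\w$ if there are distinct points $(a_n)_{n\in\Z}$ with $a_0=z$ and $a_{n+1}=a_n+\w(a_n)$. Let $\W_\alpha$ be the event that the origin is bi-infinite.
\end{defin}

A bi-infinite point has one bi-infinite successor and at least one bi-infinite predecessor. By stationarity the expected numbers of these are equal, so almost surely the predecessor is unique. Thus distinct trajectories are disjoint. When $\Prob(\W_\alpha)>0$, the map $T_\alpha\w=T^{\w(0)}\w$ is therefore invertible on $\W_\alpha$ and preserves $\Prob_\alpha=\Prob(\,\cdot\mid\W_\alpha)$, as in \cite{CK1}. Let $\theta_\w$ be the ergodic component of $(\W_\alpha,\Prob_\alpha,T_\alpha)$ at $\w$.

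\begin{defin}[Step law]
The step law $\nu_\w$ is the law under $\theta_\w$ of the sequence of arrows along the trajectory through the origin. It is an ergodic measure on $\A^\Z$.
\end{defin}

For a stationary sequence $x=(x_n)_{n\in\Z}$ of steps, define its walk by $S_0=0$ and $S_{n+1}=S_n+x_n$. Let
\[
 \Pi=\bigcap_{k\ge0}\sigma(x_n:n\le -k).
\]
This is the Pinsker algebra of $x$, its largest factor of zero entropy.

\begin{defin}[Rough processes]\label{def:rough}
For an ergodic measure $\nu$ on $\A^\Z$, put
\[
 c_n(\nu)=\sum_{y\in\Z^d}\E_\nu\big[\nu(S_n=y\mid\Pi)^2\big].
\]
We call $\nu$ rough if $\frac1N\sum_{n=0}^{N-1}c_n(\nu)\to0$.
\end{defin}

So $c_n(\nu)$ is the probability that two walks, conditionally independent given $\Pi$, are at the same place at time $n$. If $h(\nu)=0$ then $c_n(\nu)=1$ for all $n$. Hence rough processes have positive entropy. Roughness can fail in only one way.

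\begin{defin}[Shadows]
We say that $\nu$ has a zero-entropy shadow if there are an invertible probability-preserving map $\tau$ and measurable functions $x_0$ and $u$, with values in $\A$ and $\Z^d$, such that $(x_0\circ\tau^n)_{n\in\Z}$ has law $\nu$ and
\[
 g=x_0+u-u\circ\tau
\]
generates a factor of zero entropy. The shadow is the path $S_n-u\circ\tau^n$, whose steps are $g\circ\tau^n$.
\end{defin}

\begin{prop}\label{prop:dich}
An ergodic measure on $\A^\Z$ is rough if and only if it has no zero-entropy shadow.
\end{prop}

The next two theorems are our main result.

\begin{thm}\label{thm:nec}
Let $d\ge2$ and $\A\subset\{\pm e_1,\dots,\pm e_d\}$. Suppose that the arrows are non-trivial, have completely positive entropy, and satisfy $\Prob(\W_\alpha)>0$. Then $\nu_\w$ is rough for $\Prob_\alpha$-almost every $\w$.
\end{thm}

\begin{thm}\label{thm:suff}
Let $d\ge2$ and $\A=\{e_1,\dots,e_d\}$. For every rough ergodic measure $\nu$ on $\A^\Z$ and every $\rho\in(0,1)$, there is an invariant measure $\Prob$ on $\A^{\Z^d}$ with completely positive entropy such that $\Prob(\W_\alpha)=\rho$ and $\nu_\w=\nu$ for $\Prob_\alpha$-almost every $\w$.
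\end{thm}

In the plane, the value $\rho=1$ is impossible by \cite[Theorem 3.1]{CK2}, so the range of densities there is complete. Directedness cannot simply be dropped from Theorem~\ref{thm:suff}: the steps of simple random walk are rough, but the walk is not self-avoiding.

Since $h(\theta_\w)\ge h(\nu_\w)$, Theorem~\ref{thm:nec} contains \cite[Theorem 2.4]{CK2}. To see that it excludes more, take any ergodic zero-entropy sequence $(a_k)$ of directed steps. Replace each $a_k$ by $a_ke_1e_2$ or $a_ke_2e_1$ according to independent fair coins, and shift by a uniform element of $\{0,1,2\}$. The result is ergodic and has positive entropy. It is shadowed by the path that always uses $a_ke_1e_2$, so it never occurs under completely positive entropy.

\begin{cor}\label{cor:main}
\leavevmode
\begin{enumerate}
\item Under the hypotheses of Theorem~\ref{thm:nec}, the trajectories are delocalized. For almost every $\w$, every sequence $(a_n)$ in $\R^d$ and every $C<\infty$,
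\[
 \frac1N\sum_{n=0}^{N-1}\nu_\w(|S_n-a_n|\le C)\to0 .
\]
\item Delocalization can be arbitrarily slow. If $\varphi(n)\to\infty$, there is a non-trivial directed system in $d=2$ with completely positive entropy and $\Prob(\W_\alpha)>0$ whose trajectories satisfy $|S_n-(n/2,n/2)|\le\varphi(n)$ for all large $n$.
\item Every non-constant directed process with trivial Pinsker algebra is rough, and so occurs at every density in $(0,1)$.
\end{enumerate}
\end{cor}

Part (3) covers iid steps of arbitrarily small entropy. So no positive lower bound for $h(\nu_\w)$ in terms of $\rho$ and $d$ is possible. The situation is different for $h(\theta_\w)$, which is the quantity in the statement of \cite[Theorem 2.4]{CK2}. Here a weaker hypothesis gives the strongest conclusion.

\begin{thm}\label{thm:inf}
Let $\Prob$ be ergodic with $\Prob(\W_\alpha)>0$. Then $h(\theta_\w)\ge h(\Prob)$ almost surely. If the walks are directed and $h(\Prob)>0$, then $h(\theta_\w)=\infty$ almost surely.
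\end{thm}

Theorem~\ref{thm:nec} applies to factors of iid, but we do not show that the systems in Theorem~\ref{thm:suff} can be chosen to be such factors.

\begin{ques}
Which rough processes are step laws of a factor of iid? For $d\ge3$, which occur under completely positive entropy with $\rho=1$?
\end{ques}

\section{Proofs}

\subsection{Positive entropy}

We use the following standard facts about $\Z^d$ systems, $d\ge1$, none of which needs ergodicity \cite{Con,Gla}. Let $\prec$ be the lexicographic order. For a finite-valued function $Q$, put $Q^-=\sigma(Q\circ T^z:z\prec0)$.
\begin{enumerate}
\item[(E1)] (Pinsker's formula.) If $\cF$ is an invariant $\sigma$-algebra, the factor generated by $Q$ and $\cF$ has entropy $h(\cF)+H(Q\mid\cF\vee Q^-)$. In particular $h(Q)\le h(\cF)+H(Q\mid\cF)$.
\item[(E2)] Restricting the action to $n\Z^d$ multiplies the entropy of a factor by $n^d$.
\item[(E3)] Entropy is the average of the entropies of the ergodic components. On the invariant measures of a subshift it is affine and upper semicontinuous.
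\end{enumerate}
We also need the following consequence of (E1) for a single invertible map $\tau$.
\begin{enumerate}
\item[(E4)] If $h(\cF)<\infty$, then $\cT=\bigcap_k\big(\cF\vee\sigma(Q\circ\tau^n:n\le-k)\big)$ is invariant and $h(\cT)=h(\cF)$.
\end{enumerate}
Indeed, $\cT\vee Q^-=\cF\vee Q^-$, so it suffices to compare (E1) for $\cF$ and for $\cT$.

Theorems~\ref{thm:nec} and~\ref{thm:inf} both rest on writing a description of a long piece of trajectory at a single site. The next lemma bounds the cost.

\begin{lem}[Coding lemma]\label{lem:code}
Let $(p_w)$ be a probability vector on a finite set and let $0<q\le1$. Let $N=(N_w(z))$ be a stationary field of non-negative integers on $\Z^d$ with $\E N_w(0)=qp_w$. Then $h(N)\le q\,(H(p)+\log(4/q))$.
\end{lem}

\begin{proof}
Among laws on the non-negative integers with mean $a\le1$, the geometric law has the largest entropy. That entropy is $(1+a)\log(1+a)-a\log a\le a\log(4/a)$. Now use $h(N)\le\sum_wH(N_w(0))$.
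\end{proof}

An \emph{$n$-marking} marks every $n$th point of each trajectory. Given $\w$, the $n$ possible phases are chosen uniformly, independently for different trajectories. The marked configuration is stationary. For a $T_\alpha$-invariant set $\cC\subset\W_\alpha$, put $C(\w)=\{z:T^z\w\in\cC\}$. This is a union of trajectories.

\begin{proof}[Proof of Theorem~\ref{thm:inf}]
Let $c<\infty$ be such that $\cC=\{\w\in\W_\alpha:h(\theta_\w)\le c\}$ has positive measure. By (E3), $T_\alpha$ has entropy at most $c$ under $\Prob(\,\cdot\mid\cC)$. Take $s=1$ in general, and any $s\in(0,1]$ in the directed case. It is enough to prove that $h(\Prob)\le sc$.

Keep each trajectory of $C(\w)$ independently with probability $s$. By ergodicity $C(\w)$ has positive density. A directed trajectory has density zero, so in the directed case $C(\w)$ contains infinitely many. In both cases, some trajectory is almost surely kept. Given $\e>0$, choose $r$ so that a kept trajectory meets $[-r,r]^d$ with probability at least $1-\e$. Let $Q(\w)$ be the restriction of $\w$ to this cube.

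Take an independent $n$-marking. Let $N_w(z)$ be the indicator that $z$ is a marked point of a kept trajectory and that $(Q(T_\alpha^iT^z\w))_{0\le i<n}=w$. Lemma~\ref{lem:code} applies with $q=s\Prob(\cC)/n$ and with $p$ the law of $(Q\circ T_\alpha^i)_{0\le i<n}$ given $\cC$. It gives $h(N)\le sc+\e$ for large $n$. The field $N$ determines the kept trajectories and all arrows within distance $r$ of them. So (E1) gives
\[
 h(\Prob)\le h(N)+H(\w(0)\mid N)\le sc+\e+\e\log|\A| .
\]
Let $\e\to0$.
\end{proof}

\subsection{Roughness and shadows}

The two lemmas of this section hold for steps in $\{-1,0,1\}^d$ and any $d\ge1$. The first constructs a shadow as the median of conditionally independent copies of the walk. We allow non-ergodic laws so that all ergodic components can be handled together.

\begin{lem}\label{lem:shadow}
Let $\lambda$ be a stationary law of steps, almost none of whose ergodic components is rough, and let $\tau$ be the shift. There is a measurable $\Z^d$-valued function $u$ such that $g=x_0+u-u\circ\tau$ is $\Pi$-measurable and $|g|\le1$.
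\end{lem}

\begin{proof}
Let $\lambda_x$ be the conditional law given $\Pi$, so that $\lambda_{\tau x}=\tau_*\lambda_x$. Let $\lambda^k=\int\lambda_x^{\otimes k}\,d\lambda(x)$. This measure is invariant under the diagonal shift. Its $k$ coordinates agree on events of $\Pi$, so we may regard $\Pi$ as a $\sigma$-algebra on the product.

\emph{Step 1: invariant functions for $\lambda^k$ are $\Pi$-measurable.}
If $f$ and $f'$ depend on finitely many coordinates of $x$, backward martingale convergence gives
\[
 \E[f\cdot f'\circ\tau^{-n}\mid\Pi]-\E[f\mid\Pi]\,\E[f'\circ\tau^{-n}\mid\Pi]\to0\quad\text{in }L^1 .
\]
Combining $k$ such relations shows that $\langle F-\E[F\mid\Pi],F'\circ\tau^{-n}\rangle\to0$ when $F,F'$ are tensor products of such functions. By density this holds for all $F,F'\in L^2(\lambda^k)$. Taking $F=F'$ to be the indicator of an invariant set proves the claim.

\emph{Step 2: two copies stay at a stationary distance.}
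The map
\[
 (x,x',y)\mapsto(\tau x,\tau x',y+x_0-x_0')
\]
preserves the product of $\lambda^2$ and counting measure on $\Z^d$. By the mean ergodic theorem, the ergodic averages of $\one_{\{y=0\}}$ converge in $L^2$ to an invariant function $\phi\ge0$. The same argument for an ergodic law $\nu$ shows that $\bar c(\nu)=\lim_N\frac1N\sum_{n<N}c_n(\nu)$ exists.

The ergodic component $\nu_x$ of $\lambda$ is determined by $(x_n)_{n\le-k}$ for every $k$. Hence conditional probabilities given these variables, and in the limit given $\Pi$, are the same for $\nu_x$ as for $\lambda$. So for every invariant set $E$,
\begin{equation}\label{eq:phi}
 \int\one_E(x)\,\phi(x,x',0)\,d\lambda^2=\lim_N\frac1N\sum_{n<N}\int_Ec_n(\nu_x)\,d\lambda=\int_E\bar c(\nu_x)\,d\lambda .
\end{equation}
The set on which $\phi(x,x',\cdot)$ vanishes identically is invariant. By Step 1 it has the form $\{x\in E\}$ with $E$ invariant. Since $\bar c(\nu_x)>0$ almost surely, \eqref{eq:phi} shows that it is null. A non-zero, non-negative function in $\ell^2(\Z^d)$ has a finite non-empty set of maximizers. Let $w(x,x')$ be the lexicographically first maximizer of $\phi(x,x',\cdot)$. Then
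\begin{equation}\label{eq:w}
 w(\tau x,\tau x')=w(x,x')+x_0-x_0' .
\end{equation}

\emph{Step 3: the median.}
Write $\med$ for the coordinatewise lower median of a function of $x'$ under $\lambda_x$. Put $u(x)=\med w(x,x')$. By \eqref{eq:w},
\begin{equation}\label{eq:g}
 g(x)=x_0+u(x)-u(\tau x)=\med w(x,x')-\med\big(w(x,x')-x_0'\big).
\end{equation}
Since $|x_0'|\le1$, we have $|g|\le1$. Also by \eqref{eq:w}, the function $w(x,x')-w(x'',x')-w(x,x'')$ is invariant for $\lambda^3$, and is therefore $\Pi$-measurable. So for $\lambda^2$-almost every $(x,x'')$ we have $\lambda_x=\lambda_{x''}$, and the functions $w(x,\cdot)$ and $w(x'',\cdot)$ differ by a constant $\lambda_x$-almost everywhere. This constant cancels in \eqref{eq:g}, which gives $g(x)=g(x'')$. Hence $g$ is $\Pi$-measurable.
\end{proof}

The second lemma is a uniform converse. A shadow of small entropy leaves the position of a rough walk very uncertain, even if further information of small entropy is supplied.

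\begin{lem}[Spreading lemma]\label{lem:spread}
Let $\nu$ be rough and $\e>0$. There is $\kappa=\kappa(\nu,\e)>0$ with the following property. Let $\tau$ be an invertible map preserving a probability measure $P$, and let $x_t=x_0\circ\tau^t$ be a process of law $\nu$. Let $\cT$ be an invariant $\sigma$-algebra with $h(\cT)<\kappa$. If $u$ is $\Z^d$-valued and $x_0+u-u\circ\tau$ is $\cT$-measurable, then
\[
 q:=\sum_y\E\big[P(u=y\mid\cT)^2\big]<\e .
\]
\end{lem}

\begin{proof}
Choose $N$ with $\frac2N\sum_{n<N}c_n(\nu)<\e^2/2$, and let $Q=(x_0,\dots,x_{N-1})$. Choose $k\ge N$ with
\[
 H(Q\mid x_t:t<N-k)>H(Q\mid\Pi)-\e^2/8 ,
\]
and put $\kappa=\e^2/(8k)$. The left side of this inequality is at most the entropy of $Q$ under $\tau^k$. The $\sigma$-algebra $\cT'=\cT\vee\Pi$ has entropy less than $\kappa$. So (E1) and (E2), applied to $\tau^k$, give
\[
 H(Q\mid\Pi)-\e^2/8<k\kappa+H(Q\mid\cT') .
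\]
Thus $H(Q\mid\Pi)-H(Q\mid\cT')<\e^2/4$. This difference is the mean relative entropy of the law of $Q$ given $\cT'$ with respect to its law given $\Pi$. By Pinsker's inequality, the mean squared $\ell^1$ distance between these laws is at most $\e^2/2$. For $0\le n<N$ the variable $S_n$ is a function of $Q$. By Jensen's inequality and orthogonality,
\begin{equation}\label{eq:robust}
 \sum_y\E\big[P(S_n=y\mid\cT)^2\big]\le\sum_y\E\big[P(S_n=y\mid\cT')^2\big]\le c_n(\nu)+\e^2/2 .
\end{equation}

Take two copies of the system that are conditionally independent given $\cT$, and denote the second by primes. The events $E_t=\{u\circ\tau^t=u'\circ\tau^t\}$ all have probability $q$. The copies have the same shadow steps, so $S_t-S_s=S'_t-S'_s$ on $E_s\cap E_t$. By Cauchy--Schwarz, stationarity and \eqref{eq:robust},
\[
 q^2\le\frac1{N^2}\sum_{0\le s,t<N}P(E_s\cap E_t)\le\frac2N\sum_{n<N}c_n(\nu)+\frac{\e^2}2<\e^2 .\qedhere
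\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dich}]
If $\nu$ is not rough, Lemma~\ref{lem:shadow} gives a zero-entropy shadow. If $\nu$ is rough and has such a shadow, apply Lemma~\ref{lem:spread} for every $\e$, with $\cT$ generated by the steps of the shadow. This gives $q=0$, which is impossible because $u$ takes countably many values.
\end{proof}

\subsection{Completely positive entropy}

We now replace the trajectories that are not rough by their shadows. The shadows may intersect, so we count them with multiplicity.

\begin{proof}[Proof of Theorem~\ref{thm:nec}]
By martingale convergence, $c_n(\nu)$ is a Borel function of $\nu$. So $\cC=\{\w\in\W_\alpha:\nu_\w\text{ is not rough}\}$ is measurable and $T_\alpha$-invariant. Suppose that $\Prob(\cC)>0$. Apply Lemma~\ref{lem:shadow} to the law of the steps under $\Prob(\,\cdot\mid\cC)$. This gives functions $u,g$ on $\cC$ with
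\[
 g(\w)=\w(0)+u(\w)-u(T_\alpha\w),\qquad|g|\le1,
\]
such that the process $(g\circ T_\alpha^i)$ has zero entropy. For $z\in C(\w)$ put $\hat z=z-u(T^z\w)$. When $z$ advances one step along its trajectory, $\hat z$ advances by $g(T^z\w)$. For $k\in\{-1,0,1\}^d$, define
\[
 M_k(y)=\#\{z\in C(\w):\hat z=y,\ g(T^z\w)=k\}.
\]
By stationarity, $\E M_k(0)=\Prob(\cC\cap\{g=k\})$. So $M$ is finite, and it is a factor of $\w$.

We claim that $h(M)=0$. Take an $n$-marking. For a word $w=(k_0,\dots,k_{n-1})$, let $N_w(y)$ count the marked points $z\in C(\w)$ with $\hat z=y$ and $(g(T_\alpha^iT^z\w))_{0\le i<n}=w$. Each such point contributes one unit to $M_{k_i}(y+k_0+\dots+k_{i-1})$ for each $0\le i<n$, and these contributions add up to $M$. So $M$ is a factor of $N$. We have $\E N_w(0)=\Prob(\cC)p_w/n$, where $p$ is the law of $n$ consecutive shadow steps. Since $H(p)=o(n)$, Lemma~\ref{lem:code} proves the claim.

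Completely positive entropy now forces each $M_k(0)$ to be a constant integer. These integers have sum $\Prob(\cC)\in(0,1]$. Therefore $\Prob(\cC)=1$, and $g$ is almost surely equal to a single vector $k\in\Z^d$. Along the trajectory through the origin,
\[
 S_n=nk+u\circ T_\alpha^n-u .
\]
So $S_n/n\to k$ in probability, and hence $\E\,\w(0)=k$. The only lattice points in the convex hull of $\{\pm e_i\}$ are $0$ and the extreme points $\pm e_i$. If $k=\pm e_i$, the arrows are constant, contrary to hypothesis. If $k=0$, Poincar\'e recurrence for the level sets of $u$ gives $S_n=0$ for some $n\ge1$. This is impossible because trajectories are self-avoiding.
\end{proof}

\subsection{Systems with a prescribed step law}

Fix $\nu$ and $\rho$ as in Theorem~\ref{thm:suff}. We first describe the construction informally. We work with families of disjoint paths, each of which stays close to a translate of one random walk. Such a family is cut into narrow tubes, and the content of each tube is translated by its own random vector. Many narrow tubes are then bundled into a wide tube, which follows a coarse version of the walk. By the spreading lemma, the distant past does not reveal which narrow tube is passing through the origin. So it does not reveal which translation is seen there, and the pattern at the origin is nearly unpredictable. We repeat this on larger and larger scales and pass to a limit.

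\subsubsection{Defining guided configurations}
Put $m=d-1$, and use the coordinates $t=z_1+\dots+z_d$ and $y=(z_1,\dots,z_m)$ on $\Z^d=\Z\times\Z^m$. We call $t$ time and $y$ space. An arrow raises $t$ by one, and we identify it with its spatial part in $\{0,e_1,\dots,e_m\}$. This affects neither entropy nor roughness. From now on $x_t$ and $S_t$ lie in $\Z^m$.

A \emph{configuration} $\eta$ assigns to each site either an arrow or the symbol ``vacant'', in such a way that $(t,y)\mapsto(t+1,y+\eta(t,y))$ is a bijection of the occupied sites. So $\eta$ is a family of disjoint paths $t\mapsto(t,\gamma_t)$. The configurations form a subshift $\Sigma$. The \emph{density} of a stationary configuration is the probability that the origin is occupied.

For an invariant measure $\mu$ on $\Sigma$ and a window $W=[-r,r]^d$, let $\mu_W$ be the law of the restriction $\eta_W$. Let $h_n(\mu,W)$ be the entropy of the finite-valued function $\eta_W$ under the action of $n\Z^d$. Total variation distance is denoted by $\|\cdot\|$.

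\begin{defin}[Guides]
A guide is a bounded ergodic stationary sequence $g=(g_t)$ in $\Z^m$. Its walk is given by $G_0=0$ and $G_{t+1}=G_t+g_t$. The translation $T^{(t,y)}$ acts on $g$ as the shift by $t$. A random configuration $\eta$ \emph{follows $g$ with slack $R$} if the law of $(\eta,g)$ is $\Z^d$-invariant and, almost surely, every path $\gamma$ of $\eta$ satisfies
\[
 |(\gamma_t-G_t)-(\gamma_s-G_s)|\le R\qquad\text{for all }s,t\in\Z .
\]
\end{defin}

In this situation, the law of $\eta$ given $g$ is invariant under spatial translations. As a factor of the $\Z^d$ action, $g$ has zero entropy.

For an integer $K$, the \emph{$K$-patching of $\eta$ along $g$} is the following configuration $\eta'$. Let $(\eta^i)_{i\in\Z^m}$ be conditionally independent copies of $\eta$ given $g$. Let $U$ be uniform on $[0,K)^m\cap\Z^m$ and independent of these and of $g$. The $i$th \emph{tube} is
\[
 \{(t,y):y-G_t-U\in Ki+[0,K)^m\}.
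\]
Then $\eta'$ consists, for each $i$, of the paths of $\eta^i$ that lie entirely in the $i$th tube.

\begin{lem}[Patching lemma]\label{lem:patch}
Let $\eta$ have law $\mu$ and follow $g$ with integer slack $R$, and let $|g_t|\le b$ with $b$ an integer. Let $W=[-r,r]^d$, and suppose that $\beta=2m(R+r+rb)/K<1$. Then the $K$-patching $\eta'$ follows $g$ with slack $R$, and its law $\mu'$ is ergodic. Moreover:
\begin{enumerate}
\item[(a)] If $i$ indexes the tube containing the origin, then $\eta'_W=\eta^i_W$ with probability at least $1-\beta$. Hence $\|\mu'_W-\mu_W\|\le\beta$. The density decreases by an amount in $[0,\beta]$.
\item[(b)] $h(\mu')\ge(1-\beta)h(\mu)$.
\item[(c)] For $n\ge K$,
\[
 h_n(\mu',W)\ge(1-\beta)\,H\big(\eta_W\bigm|g,\ (\eta(s,G_s+y):s\le r-n,\ |y|<K)\big).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Translation by $(t,y)$ shifts the guide, replaces $U$ by $U+G_t-y$ modulo $K$, and reindexes the tubes. Given $g$, the new offset is uniform and the translated copies are iid, so the law of $(\eta',g)$ is invariant. Each path of $\eta'$ is a path of some $\eta^i$, so the slack is still $R$.

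Given $g$, the configuration $\eta'$ is an iid array of tube contents, displaced by an independent uniform offset. Its conditional law is therefore ergodic under spatial translations. So an invariant event has conditional probability $0$ or $1$ given $g$. This conditional probability is a shift-invariant function of $g$, and hence is constant. Thus $\mu'$ is ergodic.

Put $D=R+r+rb$. Call $z=(t,y)$ \emph{deep} in tube $i$ if $y-G_t-U\in Ki+[D,K-D)^m$. Given $g$, each site is deep in its tube with probability at least $1-\beta$. If $z$ is deep in tube $i$, that tube contains $z+W$ and every path of $\eta^i$ that meets $z+W$. So $\eta'=\eta^i$ on $z+W$. The index of the tube containing the origin depends only on $U$, so the corresponding copy has law $\mu$. This proves (a).

Write $H_g$ for entropy under the conditional law given $g$. Fix $g$ and $U$, and reveal $\eta'$ at the deep sites of a box $B$ in lexicographic order. At a deep site $z$ of tube $i$ we see $\eta^i(z)$, and what has been revealed in other tubes is independent of $\eta^i$. So $z$ contributes at least $H_g(\eta(z)\mid\eta(z'):z'\prec z)$ to the chain rule. This quantity does not depend on $U$. Averaging first over $U$ and then over $g$, and using invariance, we get
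\[
 H(\eta'_B)\ge(1-\beta)\,|B|\,H\big(\eta(0)\bigm|g,\ (\eta(z'):z'\prec0)\big)\ge(1-\beta)\,|B|\,h(\mu).
\]
The last inequality is (E1), since $g$ has zero $\Z^d$ entropy. This proves (b).

For (c), reveal in the same order the windows $\eta'_{z+W}$ at the deep sites $z=(t,y)$ of $B\cap n\Z^d$. As $n\ge K$, a tube contains at most one point of $n\Z^d$ at each time. So the earlier windows in the tube of $z$ lie in the set
\[
 \{(s,y'):s\le t+r-n,\ |y'-y-(G_s-G_t)|<K\}.
\]
Thus $z$ contributes at least the $H_g$-entropy of $\eta_{z+W}$ given $\eta$ on this set. By invariance, its mean over $g$ is the conditional entropy in (c). Average as before and divide by $|B\cap n\Z^d|$.
\end{proof}

\subsubsection{Making one window unpredictable}
Call a path \emph{generic} if the forward frequencies of words in its steps are given by $\nu$. Translates of generic paths are generic. Let $\cM$ be the set of ergodic laws of configurations that have density $\rho$, have only generic paths, and follow a guide of law $\nu$ with some finite slack.

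This set is not empty. Take $x$ of law $\nu$, and consider the \emph{full configuration} $(t,y)\mapsto x_t$, whose paths are the spatial translates of $S$. Keeping each path independently with probability $\rho$ gives an element of $\cM$. It is ergodic by the argument in Lemma~\ref{lem:patch}.

\begin{prop}\label{prop:perturb}
Let $\mu\in\cM$, $W=[-r,r]^d$ and $\e>0$. There are $\mu'\in\cM$ and $n\ge1$ such that
\[
 \|\mu'_W-\mu_W\|<\e,\qquad h(\mu')>h(\mu)-\e,\qquad h_n(\mu',W)>H(\mu'_W)-\e .
\]
\end{prop}

\begin{proof}
Let $\eta$ have law $\mu$ and follow a guide $x$ of law $\nu$ with slack $R$. Fix $\delta\in(0,1)$. We write $o(1)$ for a quantity that tends to zero with $\delta$, at a rate depending only on $W$. We choose parameters $N,J,L,K,p,n$ in that order.

\emph{Step 1: random translations.}
For a pattern $a$ on $W$, put
\[
 f_a(\eta)=N^{-d}\sum_{v\in[0,N)^d}\one\{(T^v\eta)_W=a\}-\mu_W(a).
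\]
As $\mu$ is ergodic, we can choose $N$ so that $\E f_a(\eta)^2<\delta$ for all $a$.

Let $p\in[0,\delta]$. Take $v$ uniform on $[0,N)^d\cap\Z^d$ and a Bernoulli$(p)$ coin $s$, independent of each other and of $(\eta,x)$. Let $\eta^{(0)}$ be $T^v\eta$ if $s=0$, and the full configuration of $x$ if $s=1$. Then $\eta^{(0)}$ follows $x$ with slack $R+N$. It has density $\rho+p(1-\rho)$ and, by (E3), entropy at least $(1-p)h(\mu)$. The coin serves only to replace the density lost in patching.

\emph{Step 2: narrow tubes.}
Let $\eta^{(1)}$ be the $J$-patching of $\eta^{(0)}$ along $x$. Take $J$ so large that the constant $\beta$ of Lemma~\ref{lem:patch} is at most $\delta(1-\rho)/2$.

\emph{Step 3: wide tubes.}
With $\kappa$ as in Lemma~\ref{lem:spread}, choose $L$ such that
\begin{equation}\label{eq:L}
 \frac{m\log(L+1)}{L}<\kappa\big(\nu,\delta(2J)^{-m}\big).
\end{equation}
Take an ergodic joining of $x$ with a clock $\ell_t\in\{0,\dots,L-1\}$ satisfying $\ell_{t+1}\equiv\ell_t+1\pmod L$. Let $\ell$ be conditionally independent of $\eta^{(1)}$ given $x$. Define
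\[
 u_t=S_t-S_{t-\ell_t}\in[0,L)^m,\qquad g_t=x_t+u_t-u_{t+1}.
\]
Then $g$ is a guide, and its walk satisfies
\begin{equation}\label{eq:GS}
 G_t+u_t=S_t+u_0 .
\end{equation}
We have $g_t\in[0,L]^m$, and $g_t=0$ unless $\ell_{t+1}=0$. So the entropy of $g$, as a $\Z$ process, is at most the left side of \eqref{eq:L}. By \eqref{eq:GS}, $\eta^{(1)}$ follows $g$ with slack $R+N+L$. Let $\eta'$ be the $K$-patching of $\eta^{(1)}$ along $g$, with $K$ so large that again $\beta\le\delta(1-\rho)/2$. Let $\mu'$ be its law.

\emph{Step 4: density and the first two inequalities.}
None of $N,J,L,K$ depends on $p$. Whether the origin is occupied in $\eta'$ depends on only one of the Bernoulli$(p)$ coins, the one of its narrow tube in the copy of $\eta^{(1)}$ used for its wide tube. So the density of $\eta'$ is affine in $p$. By Lemma~\ref{lem:patch}(a), it is at most $\rho$ for $p=0$ and at least $\rho$ for $p=\delta$. Fix $p$ so that it equals $\rho$.

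All paths of $\eta'$ are generic, and $\mu'$ is ergodic. Let $x^*$ be conditionally independent of $\eta'$ given $g$, with $(x^*,g)$ distributed as $(x,g)$. By \eqref{eq:GS}, $\eta'$ follows $x^*$ with slack $R+N+2L$. So $\mu'\in\cM$. Lemma~\ref{lem:patch} also gives
\begin{equation}\label{eq:close}
 \|\mu'_W-\mu_W\|\le2\delta,\qquad h(\mu')\ge(1-\delta)^3h(\mu).
\end{equation}

\emph{Step 5: the information in the distant past.}
To apply Lemma~\ref{lem:patch}(c), we build $(\eta^{(1)},g)$ from two independent sources. The first is
\[
 Y=\big(x,\ell,(\eta^j)_{j\in\Z^m}\big),
\]
where, given $(x,\ell)$, the $\eta^j$ are iid with the law of $\eta$ given $x$. The second consists of a uniform $U\in[0,J)^m\cap\Z^m$ and independent copies $(v_j,s_j)$ of $(v,s)$. Take the $j$th narrow tube to be
\begin{equation}\label{eq:tube}
 \{(t,y):y-G_t-u_t-U\in Jj+[0,J)^m\}.
\end{equation}
Fill it with those paths of $T^{v_j}\eta^j$ that it contains if $s_j=0$, and with the full configuration if $s_j=1$. By \eqref{eq:GS} these are tubes along $x$ with offset $U+u_0$. Modulo $J$, this offset is uniform and independent of $Y$. So we obtain the correct joint law of $(\eta^{(1)},g)$.

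Let $\tau Y=T^{(1,g_0)}Y$, where the translation acts on each $\eta^j$ and shifts $(x,\ell)$ by one. The law of $Y$ is $\Z^d$-invariant and $g_0$ is unchanged by spatial translations, so $\tau$ is invertible and preserves this law. Replacing $Y$ by $\tau Y$, with the second source held fixed, replaces $\eta^{(1)}$ by $T^{(1,g_0)}\eta^{(1)}$. This is the reason for writing the tubes as in \eqref{eq:tube}.

Since $u_0$ and $U$ are bounded, only a fixed finite set of narrow tubes can meet $\{0\}\times(-K,K)^m$. Let $V$ consist of $U$ and the pairs $(v_j,s_j)$ of these tubes. Then $V$ is finite-valued and independent of $Y$. There is a finite-valued function $Z$ such that
\[
 \big(\eta^{(1)}(t,G_t+y)\big)_{|y|<K}=Z(\tau^tY,V)\qquad\text{for all }t .
\]
Let $Z^*(Y)$ list the values of $Z(Y,\cdot)$ at all possible values of $V$. Define $\sigma$-algebras on the space of $Y$ by
\[
 \cT_k=\sigma(g)\vee\sigma(Z^*\circ\tau^t:t\le-k),\qquad\cT=\bigcap_k\cT_k .
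\]
Lemma~\ref{lem:patch}(c) gives $h_n(\mu',W)\ge(1-\delta)H(\eta^{(1)}_W\mid\cT_{n-r},V)$ for $n\ge K$. As $V$ is finite-valued, the chain rule and backward martingale convergence give
\begin{equation}\label{eq:hn}
 \liminf_{n\to\infty}h_n(\mu',W)\ge(1-\delta)\,H\big(\eta^{(1)}_W\bigm|\cT,V\big).
\end{equation}

By (E4), the entropy of $\cT$ under $\tau$ equals that of $g$. Also $x_0+u_0-u_0\circ\tau=g_0$ is $\cT$-measurable. So \eqref{eq:L} allows us to use Lemma~\ref{lem:spread}. Let $Y,\tilde Y$ be conditionally independent copies given $\cT$, jointly independent of $V$. The lemma gives $P(u_0=\tilde u_0)<\delta(2J)^{-m}$. By Cauchy--Schwarz, $P(u_0-\tilde u_0=y)\le P(u_0=\tilde u_0)$ for every $y$. Therefore
\begin{equation}\label{eq:apart}
 P(|u_0-\tilde u_0|<J)<\delta .
\end{equation}

\emph{Step 6: the pattern at the origin.}
Let $j$ index the narrow tube containing the origin, so that $-u_0-U\in Jj+[0,J)^m$. Define $\tilde\jmath$ in the same way from $\tilde u_0$ and the same $U$. By \eqref{eq:apart}, $P(j=\tilde\jmath)<\delta$. Put $Q=(T^{v_j}\eta^j)_W$, which is a function of $(Y,V)$, and let $\tilde Q$ be the same function of $(\tilde Y,V)$. For each pattern $a$,
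\[
 \E\big[(P(Q=a\mid\cT,V)-\mu_W(a))^2\big]
 =\E\big[(\one_{\{Q=a\}}-\mu_W(a))(\one_{\{\tilde Q=a\}}-\mu_W(a))\big].
\]
Condition on $(Y,\tilde Y,U)$. If $j\ne\tilde\jmath$, the vectors $v_j$ and $v_{\tilde\jmath}$ are independent and uniform, so the product on the right has conditional mean $f_a(\eta^j)f_a(\tilde\eta^{\tilde\jmath})$. The index $j$ is a function of $(x,\ell,U)$, so $\eta^j$ has law $\mu$. The same holds for $\tilde\eta^{\tilde\jmath}$. By Cauchy--Schwarz and the choice of $N$,
\[
 \E\big[(P(Q=a\mid\cT,V)-\mu_W(a))^2\big]\le\E f_a(\eta)^2+P(j=\tilde\jmath)<2\delta .
\]

By Lemma~\ref{lem:patch}(a) and $p\le\delta$, we have $P(\eta^{(1)}_W\ne Q)\le2\delta$. So the law of $\eta^{(1)}_W$ given $(\cT,V)$ is at expected distance $o(1)$ from $\mu_W$. Entropy is bounded and uniformly continuous on the laws of patterns on $W$. Hence
\[
 H\big(\eta^{(1)}_W\bigm|\cT,V\big)=H(\mu_W)+o(1)=H(\mu'_W)+o(1).
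\]
With \eqref{eq:close} and \eqref{eq:hn}, this proves the proposition once $\delta$ is small and $n$ is large.
\end{proof}

\subsubsection{Passing to the limit}
A lower bound on $h_n$ need not survive a weak limit. It does survive if little entropy is lost. Fix a metric for the weak topology on the invariant measures on $\Sigma$. Let $\cK(\mu,\delta)$ be the set of invariant $\lambda$ at distance at most $\delta$ from $\mu$ with $h(\lambda)\ge h(\mu)-\delta$. By (E3), this set is compact.

\begin{lem}\label{lem:stable}
If $h_n(\mu,W)>H(\mu_W)-\e$, then for all small $\delta>0$ we have $h_n(\lambda,W)>H(\lambda_W)-\e$ for every $\lambda\in\cK(\mu,\delta)$.
\end{lem}

\begin{proof}
The function $Q=\eta_{[0,n)^d}$ generates under $n\Z^d$. By (E1) and (E2),
\[
 n^dh(\lambda)-h_n(\lambda,W)=H_\lambda\big(Q\bigm|(Q\circ T^z)_{z\in n\Z^d,\,z\prec0},\ (\eta_{z+W})_{z\in n\Z^d}\big).
\]
The right side is the infimum of the entropies obtained by conditioning on finitely many of these variables. Each of those is continuous in $\lambda$, so the right side is upper semicontinuous. On $\cK(\mu,\delta)$ we have $n^dh(\lambda)\ge n^dh(\mu)-n^d\delta$. Finally, $H(\lambda_W)$ is continuous. The lemma follows.
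\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:suff}]
Start with any $\mu_0\in\cM$ and $\delta_0=1$. Given $\mu_{k-1}$ and $\delta_{k-1}$, apply Proposition~\ref{prop:perturb} with a large window $W_k\supset[-k,k]^d$ and a small $\e$. This gives $\mu_k\in\cM\cap\cK(\mu_{k-1},\delta_{k-1}/2)$ and $n_k$ such that $\lambda=\mu_k$ satisfies
\begin{equation}\label{eq:k}
 h_{n_k}(\lambda,W_k)>H(\lambda_{W_k})-1/k .
\end{equation}
By Lemma~\ref{lem:stable}, choose $\delta_k\le\delta_{k-1}/2$ so that \eqref{eq:k} holds throughout $\cK(\mu_k,\delta_k)$. These compact sets are nested and their diameters tend to zero. So $\mu_k$ converges to an invariant measure $\lambda$ that satisfies \eqref{eq:k} for all $k$.

We show that $\lambda$ has completely positive entropy. Let $B$ be a finite-valued function that generates a factor of zero entropy. By (E1) and (E2), $h_{n_k}(\lambda,W_k)\le H(\eta_{W_k}\mid B)$. Hence
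\[
 H(B)-H(B\mid\eta_{W_k})=H(\eta_{W_k})-H(\eta_{W_k}\mid B)<1/k .
\]
Since $H(B\mid\eta_{W_k})\to0$, the function $B$ is constant.

Under $\mu_k$, conditioned on the origin being occupied, the steps of the path through the origin form a stationary sequence. They are almost surely generic, so their law is $\nu$. Thus for every word $w$, the probability that the origin is occupied and its path begins with $w$ is $\rho\,\nu([w])$, where $[w]$ is the cylinder of $w$. These events depend on finitely many sites, so the same identities hold for $\lambda$.

Return to the original coordinates. Put the arrow $e_d$ at each vacant site, and let $\Prob$ be the image of $\lambda$. As a factor of $\lambda$, it has completely positive entropy. Every occupied site is bi-infinite. If a vacant site $z$ is bi-infinite, then all its ancestors are vacant, so $z-ke_d$ is vacant for all $k\ge0$. This event is $T^{e_d}$-invariant up to a null set, so it generates a factor of $\lambda$ with zero entropy. It has probability at most $1-\rho$, and is therefore null.

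So the bi-infinite points are exactly the occupied sites, and $\Prob(\W_\alpha)=\rho$. The step laws $\nu_\w$ average to $\nu$. Since $\nu$ is ergodic, they are almost surely equal to $\nu$.
\end{proof}

\subsection{Fluctuations of the trajectories}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
(1) By Jensen's inequality, $\max_y\nu(S_n=y)\le c_n(\nu)^{1/2}$. A ball of radius $C$ contains a bounded number of lattice points. Apply Theorem~\ref{thm:nec}.

(2) Let $\xi$ be a Haar-distributed $2$-adic integer, and let $k(t)$ be the $2$-adic valuation of $\xi+t$. Let $(b_t)_{t\in\Z}$ be independent fair bits, independent of $\xi$. Fix an infinite set $D$ of positive integers. Put
\[
 \Delta_t=\begin{cases}b_t-b_{t-2^{k(t)+1}}&\text{if }k(t)\in D,\\0&\text{otherwise.}\end{cases}
\]
Every second $t$ has $k(t)\ge1$. For such $t$, let $x_tx_{t+1}$ be $e_1e_1$, $e_1e_2$ or $e_2e_2$ according as $\Delta_t$ is $1$, $0$ or $-1$. This defines a stationary process.

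The times of valuation $k$ form a progression of difference $2^{k+1}$, along which the sum of the $\Delta_t$ telescopes. An interval of length $n$ contains at most one $t$ with $2^{k(t)}\ge n$. Allowing for incomplete pairs at the two ends, we get
\[
 |S_n-(n/2,n/2)|\le\#(D\cap[0,\log_2n])+2 .
\]
If $D$ is sparse enough, this is at most $\varphi(n)$ for all large $n$.

Given $\xi$, the step $x_t$ depends only on bits with index at most $t$. By Kolmogorov's zero-one law, $\Pi\subset\sigma(\xi)$ up to null sets. Invariant events lie in $\Pi$ and the map $\xi\mapsto\xi+1$ is ergodic, so $x$ is ergodic. Given $\xi$, the first coordinate of $S_n$ is within distance one of $n/2$ plus a signed sum of distinct bits. This sum has two terms for each $k\in D$ with $2^{k+2}\le n$. Hence $\max_yP(S_n=y\mid\xi)\to0$ uniformly in $\xi$, and so $c_n\to0$. Thus $x$ is rough, and Theorem~\ref{thm:suff} applies.

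(3) Suppose that $\Pi$ is trivial and the process is not rough. Then the function $g$ of Lemma~\ref{lem:shadow} is a constant $k\in\Z^d$. As in the proof of Theorem~\ref{thm:nec}, $\E x_0=k$. The only lattice points in the convex hull of $\{e_1,\dots,e_d\}$ are its vertices, so $x_0$ is constant.
\end{proof}

\end{document}
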